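\documentclass{llncs}

\usepackage{amsmath,amssymb,stmaryrd}

\newcommand{\timp}{\mathbin{\tilde{\Rightarrow}}}
\newcommand{\tand}{\mathbin{\tilde{\wedge}}}
\newcommand{\tor}{\mathbin{\tilde{\vee}}}
\newcommand{\ttop}{\tilde{\top}}
\newcommand{\tbot}{\tilde{\bot}}
\newcommand{\tfa}{\tilde{\forall}}
\newcommand{\tex}{\tilde{\exists}}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\calI}{\mathcal{I}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\calT}{\mathcal{T}}
\newcommand{\den}[1]{\llbracket #1 \rrbracket}
\newcommand{\fst}{\mathit{fst}}
\newcommand{\snd}{\mathit{snd}}
\newcommand{\hole}{[\,]}
\newcommand{\lra}{\longrightarrow}

\begin{document}
\title{Sets of introductions and proof normalization}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
We give a short, self-contained proof of Dowek's theorem that
super-consistent theories in deduction modulo are strongly
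normalizing. The truth values are arbitrary sets of proofs ending with
an introduction rule, so there is no closure condition to check.
Reduction sequences are examined only once, in a proposition that
covers all the elimination rules.
\end{abstract}

\section{Introduction}

In deduction modulo, the termination of proof reduction depends on the
theory. Dowek \cite{Dowek} has found a criterion for it that mentions
no proofs: it is enough that the theory be {\em super-consistent},
that is, have a model in every full, ordered and complete truth values
algebra. Arithmetic and simple type theory meet this criterion.

His proof applies the hypothesis to the algebra of reducibility
candidates, in the tradition of Tait \cite{Tait} and Girard
\cite{Girard}, and then calls on a theorem of Dowek and Werner
\cite{DowekWerner}. Written in full, it has two stages (see the
summary in \cite{DowekMiquel}). First, the operation interpreting each
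connective and quantifier is shown to preserve the three conditions
that define candidates. Then, each deduction rule is shown to preserve
membership in candidates. Both stages reason about reducts case by
case, and the elimination rules need inner inductions on the lengths
of reductions. Later extensions to richer calculi
\cite{BaeldeNadathur,DowekLambdaPi} also rely on candidates. Dowek and
Hermant \cite{DowekHermant} have observed that the argument can be
simplified by changing the algebra. Their algebra of sequents yields
cut free proofs, as does the work of Cousineau and Hermant
\cite{CousineauHermant}, but not the termination of reduction.

In this paper, we change the algebra and keep strong normalization,
for all the connectives and quantifiers. A truth value is {\em any}
set $a$ of introductions. A proof {\em realizes} $a$ if it strongly
normalizes and reaches no introduction that cannot be reached from
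$a$. The first stage then disappears, because the algebra is a
powerset. In the second, the introduction rules are read off the
definitions, and the elimination rules are instances of one
proposition, which needs no induction on the lengths of reductions.

This is still a reducibility argument, and its ingredients have a
history. Explaining a connective by its introductions goes back to
Prawitz's notion of validity \cite{Prawitz}, and the conditions we put
on the components of an introduction are those of \cite{DowekWerner}.
The closest idea is due to Riba \cite{Riba07,Riba09}, who compares
terms by the values they reach, shows that candidates are determined
by their values, and handles eliminations uniformly, as contexts. Our
realization relation is, in substance, his description of the
candidate generated by a set. Using unconstrained sets as truth values
and deriving the realizers from them is familiar from Krivine's
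realizability \cite{Krivine}, where they are sets of stacks. What we
add is that the generating sets form a truth values algebra on their
own, and that the theorem can be proved in this algebra without
defining candidates or establishing their properties.

Section \ref{sec:dm} recalls the notions needed to state the theorem.
Section \ref{sec:alg} builds the algebra, and Section \ref{sec:norm}
proves the theorem. No result of the papers cited above is assumed.

\section{Deduction modulo}\label{sec:dm}

\subsection{Proofs}

A theory $\calT,\equiv$ consists of a set of axioms and a congruence
on terms and formulae, generated by a confluent rewrite system whose
rules have terms or atomic formulae as left-hand sides. The language
may be many-sorted, in which case substitutions and assignments
respect sorts.

We use the proof-terms and the reduction of \cite{DowekWerner}, as
\cite{Dowek} does. The letters $x,y$ stand for term variables, $t,u$
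for terms, $\alpha,\beta$ for proof variables and $\pi,\rho,\mu$ for
proof-terms. Substitution avoids capture.

\begin{definition}[Proof-term]
A proof-term is a proof variable, or an {\em introduction}
$$I \qquad \lambda\alpha\,\pi \qquad \langle\pi,\rho\rangle \qquad
i(\pi) \qquad j(\pi) \qquad \lambda x\,\pi \qquad \langle t,\pi\rangle$$
or an {\em elimination} $E[\pi]$, where the {\em frame} $E$ is one of
$$\delta_\bot(\hole) \quad (\hole~\rho) \quad \fst(\hole) \quad
\snd(\hole) \quad \delta(\hole,\alpha\,\rho_1,\beta\,\rho_2) \quad
(\hole~t) \quad \delta_\exists(\hole,x\alpha\,\rho).$$
We call $\rho$, $\rho_1$, $\rho_2$ the {\em side proofs} of the frame.
\end{definition}

Proof-terms need not be well-typed. A {\em proof} is a proof-term
$\pi$ such that some judgement $\Gamma\vdash\pi:A$ is derivable by the
rules of Figure \ref{fig:rules}. The axioms it uses are declared in
$\Gamma$. We state the use of the congruence as a separate conversion
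rule. The usual rules, which carry it as a side condition, are
derivable with the same proof-terms.

\begin{figure}[t]
\small
\begin{gather*}
\frac{(\alpha:A)\in\Gamma}{\Gamma\vdash\alpha:A}
\qquad
\frac{\Gamma\vdash\pi:A \quad A\equiv B}{\Gamma\vdash\pi:B}
\qquad
\frac{}{\Gamma\vdash I:\top}
\qquad
\frac{\Gamma\vdash\pi:\bot}{\Gamma\vdash\delta_\bot(\pi):C}
\\[6pt]
\frac{\Gamma,\alpha:A\vdash\pi:B}
     {\Gamma\vdash\lambda\alpha\,\pi:A\Rightarrow B}
\qquad
\frac{\Gamma\vdash\pi:A\Rightarrow B \quad \Gamma\vdash\rho:A}
     {\Gamma\vdash(\pi~\rho):B}
\\[6pt]
\frac{\Gamma\vdash\pi:A \quad \Gamma\vdash\rho:B}
     {\Gamma\vdash\langle\pi,\rho\rangle:A\wedge B}
\qquad
\frac{\Gamma\vdash\pi:A\wedge B}{\Gamma\vdash\fst(\pi):A}
\qquad
\frac{\Gamma\vdash\pi:A\wedge B}{\Gamma\vdash\snd(\pi):B}
\\[6pt]
\frac{\Gamma\vdash\pi:A}{\Gamma\vdash i(\pi):A\vee B}
\qquad
\frac{\Gamma\vdash\pi:B}{\Gamma\vdash j(\pi):A\vee B}
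\\[6pt]
\frac{\Gamma\vdash\pi:A\vee B \quad \Gamma,\alpha:A\vdash\rho_1:C \quad
      \Gamma,\beta:B\vdash\rho_2:C}
     {\Gamma\vdash\delta(\pi,\alpha\,\rho_1,\beta\,\rho_2):C}
\\[6pt]
\frac{\Gamma\vdash\pi:A}{\Gamma\vdash\lambda x\,\pi:\forall x\,A}
~x\notin FV(\Gamma)
\qquad
\frac{\Gamma\vdash\pi:\forall x\,A}{\Gamma\vdash(\pi~t):(t/x)A}
\\[6pt]
\frac{\Gamma\vdash\pi:(t/x)A}
     {\Gamma\vdash\langle t,\pi\rangle:\exists x\,A}
\qquad
\frac{\Gamma\vdash\pi:\exists x\,A \quad \Gamma,\alpha:A\vdash\rho:C}
     {\Gamma\vdash\delta_\exists(\pi,x\alpha\,\rho):C}
~x\notin FV(\Gamma,C)
\end{gather*}
\caption{Natural deduction modulo $\equiv$}\label{fig:rules}
\end{figure}

\begin{definition}[Reduction]
The {\em redexes} and their {\em contracta} are
$$\begin{array}{r@{~\rhd~}l@{\qquad}r@{~\rhd~}l}
((\lambda\alpha\,\mu)~\rho) & (\rho/\alpha)\mu &
((\lambda x\,\mu)~t) & (t/x)\mu\\[2pt]
\fst(\langle\mu_1,\mu_2\rangle) & \mu_1 &
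\snd(\langle\mu_1,\mu_2\rangle) & \mu_2\\[2pt]
\delta(i(\mu),\alpha\,\rho_1,\beta\,\rho_2) & (\mu/\alpha)\rho_1 &
\delta(j(\mu),\alpha\,\rho_1,\beta\,\rho_2) & (\mu/\beta)\rho_2\\[2pt]
\delta_\exists(\langle t,\mu\rangle,x\alpha\,\rho) & (t/x,\mu/\alpha)\rho
\end{array}$$
where $t$ has the sort of $x$. A step $\rhd$ contracts a redex at any
position. If $\pi\rhd^*\pi'$, in zero or more steps, $\pi'$ is a {\em
reduct} of $\pi$. A proof-term is {\em strongly normalizing} if no
infinite reduction sequence starts from it.
\end{definition}

Every redex has the form $E[v]$ with $v$ an introduction. So an
introduction reduces only inside its immediate subproofs, and it is
strongly normalizing when they are. Moreover,
\begin{equation}\label{eq:subst}
\mbox{if $\pi\rhd^*\pi'$ and $\rho\rhd^*\rho'$, then }
(t/x,\rho/\alpha)\pi\rhd^*(t/x,\rho'/\alpha)\pi',
\end{equation}
and likewise when only one of the variables is substituted. Indeed,
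the reduction rules are stable under substitution, and a step in
$\rho$ can be repeated in each copy of $\rho$.

\subsection{Super-consistency}

A {\em full truth values algebra} \cite{Dowek} is a set $\calB$ with a
subset $\calB^+$, two elements $\ttop,\tbot$, three binary operations
$\timp,\tand,\tor$ and two operations $\tfa,\tex$ from $\wp(\calB)$ to
$\calB$. These are subject to conditions that mirror the rules of
intuitionistic logic. Each condition concludes that some element
belongs to $\calB^+$, so they all hold when $\calB^+=\calB$. As in the
normalization proof of \cite{Dowek}, this is the only case we need.

The algebra is {\em ordered and complete} if it carries a complete
lattice order $\sqsubseteq$ for which $\calB^+$ is upward closed,
$\ttop$ is the greatest element, and the operations are monotone,
except that $\timp$ is anti-monotone in its first argument. For $\tfa$
and $\tex$, monotone means that if $a_k\sqsubseteq b_k$ for all $k$ in
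a set $K$, then the value on $\{a_k\mid k\in K\}$ is below the value
on $\{b_k\mid k\in K\}$ (see the remark at the end of Section
\ref{sec:norm}).

A {\em $\calB$-valued structure} has a non empty domain $\calM$, one
for each sort. It interprets function symbols by functions to $\calM$
and predicate symbols by functions to $\calB$. The denotation
$\den{A}_\phi$ under an assignment $\phi$ is obtained by interpreting
each connective by the corresponding operation, with
$$\den{\forall x\,A}_\phi
=\tfa\,\{\den{A}_{\phi+\langle x,d\rangle}\mid d\in\calM\}$$
and similarly for $\exists$. As usual, by induction on $A$, the value
$\den{A}_\phi$ depends only on the values of $\phi$ on $FV(A)$, and
$\den{(t/x)A}_\phi=\den{A}_{\phi+\langle x,\den{t}_\phi\rangle}$. The
structure is a {\em model} of $\calT,\equiv$ if, under every
assignment, the axioms denote elements of $\calB^+$ and congruent
terms or formulae have equal denotations.

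\begin{definition}[Super-consistent]
A theory is {\em super-consistent} when every full, ordered and
complete truth values algebra is the algebra of one of its models.
\end{definition}

\section{The algebra of introductions}\label{sec:alg}

\subsection{Definition}

Let $\calI$ be the set of all introductions. From now on, $a$ and $b$
are arbitrary subsets of $\calI$.

\begin{definition}[Realization]
A proof-term $\pi$ {\em realizes} $a$, written $\pi\Vdash a$, if $\pi$
is strongly normalizing and every introduction that is a reduct of
$\pi$ is also a reduct of some element of $a$.
\end{definition}

Three facts are immediate. A variable realizes every set, since it
reduces to no introduction. A strongly normalizing element of $a$
realizes $a$. If $\pi\Vdash a$ and $a\subseteq b$, then $\pi\Vdash b$.

\begin{definition}[The algebra of introductions]\label{def:alg}
Let $\calB=\calB^+=\wp(\calI)$, ordered by inclusion, with
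$\ttop=\calI$, $\tbot=\varnothing$ and
\begin{align*}
a\timp b &= \{\lambda\alpha\,\mu \mid
  (\rho/\alpha)\mu\Vdash b \mbox{ for all } \rho\Vdash a\}\\
a\tand b &= \{\langle\mu_1,\mu_2\rangle \mid
  \mu_1\Vdash a \mbox{ and } \mu_2\Vdash b\}\\
a\tor b &= \{i(\mu)\mid\mu\Vdash a\}\cup\{j(\mu)\mid\mu\Vdash b\}\\
\tfa\,S &= \{\lambda x\,\mu \mid
  (t/x)\mu\Vdash a \mbox{ for all terms $t$ and all } a\in S\}\\
\tex\,S &= \{\langle t,\mu\rangle \mid
  \mbox{$t$ is a term and } \mu\Vdash a \mbox{ for some } a\in S\}.
\end{align*}
\end{definition}

This is a full truth values algebra, since $\calB^+=\calB$. It is
ordered and complete, since a powerset is a complete lattice and
$\pi\Vdash a$ is monotone in $a$.

\subsection{Eliminations}

To know how a frame acts on the realizers of $a$, it is enough to try
it, for one step, on the elements of $a$.

\begin{proposition}[Elimination]\label{prop:elim}
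Let $E$ be a frame with strongly normalizing side proofs. Assume that,
whenever $v\in a$ and $E[v]$ is a redex, its contractum realizes $b$.
Then $\pi\Vdash a$ implies $E[\pi]\Vdash b$.
\end{proposition}

\begin{proof}
Take a reduction sequence from $E[\pi]$ that is infinite or ends with
an introduction. We must show that it is finite and ends with a reduct
of an element of $b$.

Steps below the root cannot go on forever, since $\pi$ and the side
proofs are strongly normalizing, and they cannot turn an elimination
into an introduction. So the sequence has a first step at the root:
$$E[\pi]~\rhd^*~E'[v']~\rhd~r'~\rhd~\cdots$$
Here $E'$ is $E$ with its side proofs reduced, and the introduction
$v'$ is a reduct of $\pi$. As $\pi\Vdash a$, there is $v\in a$ with
$v\rhd^*v'$. Since $v$ is an introduction, $v'$ is $v$ with its
immediate subproofs reduced. Hence $E[v]$ is a redex for the same rule
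as $E'[v']$ and, by (\ref{eq:subst}), its contractum $r$ reduces to
$r'$. We obtain a sequence
$$r~\rhd^*~r'~\rhd~\cdots$$
that coincides with the given one from $r'$ on. By hypothesis
$r\Vdash b$, so this sequence is finite, and the introduction it ends
with is a reduct of an element of $b$. \qed
\end{proof}

\section{Normalization}\label{sec:norm}

\begin{proposition}[Soundness]\label{prop:sound}
Consider a model of $\calT,\equiv$ in the algebra of introductions, an
assignment $\phi$, and a substitution $\sigma$ of terms and
proof-terms for variables. If $\Gamma\vdash\pi_0:A_0$ and
$\sigma\alpha\Vdash\den{H}_\phi$ for each $\alpha:H$ in $\Gamma$, then
$\sigma\pi_0\Vdash\den{A_0}_\phi$.
\end{proposition}

\begin{proof}
We use induction on the derivation, for all $\phi$ and $\sigma$. Write
$|A|$ for $\den{A}_\phi$ and $|A|_d$ for
$\den{A}_{\phi+\langle x,d\rangle}$, and rename bound variables away
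from $\sigma$. The axiom rule is covered by the hypothesis on
$\sigma$, and conversion does not change the denotation.

For the other rules, consider a premise $\Gamma,\alpha:H\vdash\pi':D$
with eigenvariable $x$. As $x$ is not free in $\Gamma$, we may apply
the induction hypothesis with $\phi$ updated at $x$ and $\sigma$
updated at $x$ and $\alpha$. This gives
\begin{equation}\label{eq:ih}
(u/x,\mu/\alpha)\sigma\pi'\Vdash|D|_d
\quad\mbox{for all terms $u$, all $d\in\calM$ and all $\mu\Vdash|H|_d$.}
\end{equation}
If the premise has no eigenvariable, omit $u$ and $d$. If it
discharges no hypothesis, omit $\mu$. Taking $u=x$, $\mu=\alpha$ and
any $d$ shows that $\sigma\pi'$ is strongly normalizing. Thus all the
immediate subproofs of $\sigma\pi_0$ are strongly normalizing.

\medskip\noindent{\em Introduction rules.}
The introduction $\sigma\pi_0$ is then strongly normalizing, so it
suffices to see that it belongs to $|A_0|$. For $\top$, we have
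$I\in\calI$. For $\Rightarrow$, $\wedge$, $\vee$ and $\forall$, the
membership condition in Definition \ref{def:alg} is exactly
(\ref{eq:ih}). For $\exists$, it follows from (\ref{eq:ih}) because
$|(t/x)A|=|A|_d$ with $d=\den{t}_\phi$.

\medskip\noindent{\em Elimination rules.}
In the notation of Figure \ref{fig:rules}, we have
$\sigma\pi_0=E[\sigma\pi]$, where $\sigma\pi$ realizes the denotation
$a$ of the first premise and the side proofs of $E$ are strongly
normalizing. By Proposition \ref{prop:elim}, it suffices to see that
the contractum of each redex $E[v]$ with $v\in a$ realizes $|A_0|$.
For $\bot$, the set $a$ is empty. The other cases are as follows.
$$\begin{array}{l@{\quad}l@{\quad}l@{\quad}l}
a & v & \mbox{contractum} & \mbox{reason}\\
\hline
\rule{0pt}{11pt}|A\Rightarrow B| & \lambda\alpha\,\mu &
  (\sigma\rho/\alpha)\mu\Vdash|B| & v\in a,~\sigma\rho\Vdash|A|\\[2pt]
|A\wedge B| & \langle\mu_1,\mu_2\rangle &
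  \mu_1\Vdash|A|, \mbox{ resp. } \mu_2\Vdash|B| & v\in a\\[2pt]
|A\vee B| & i(\mu),~\mu\Vdash|A| &
  (\mu/\alpha)\sigma\rho_1\Vdash|C| & (\ref{eq:ih})\\[2pt]
 & j(\mu),~\mu\Vdash|B| &
  (\mu/\beta)\sigma\rho_2\Vdash|C| & (\ref{eq:ih})\\[2pt]
|\forall x\,A| & \lambda y\,\mu &
  (\sigma t/y)\mu\Vdash|A|_{\den{t}_\phi}=|(t/x)A| & v\in a\\[2pt]
|\exists x\,A| & \langle u,\mu\rangle,~\mu\Vdash|A|_d &
  (u/x,\mu/\alpha)\sigma\rho\Vdash|C|_d=|C| &
  (\ref{eq:ih}),~x\notin FV(C)
\end{array}$$
This completes the induction. \qed
\end{proof}

\begin{theorem}[Normalization]
Every proof in a super-consistent theory is strongly normalizing.
\end{theorem}

\begin{proof}
The theory has a model in the algebra of introductions. Let
$\Gamma\vdash\pi:A$ and let $\phi$ be any assignment. Variables
realize every set, so Proposition \ref{prop:sound} applies to the
identity substitution and gives $\pi\Vdash\den{A}_\phi$. In
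particular, $\pi$ is strongly normalizing. \qed
\end{proof}

\noindent{\em Remark.}
This remark concerns the statement of the theorem and is not part of
its proof. We have taken $\tfa$ and $\tex$ to be monotone on families,
which is the property used in the fixed point constructions of
\cite{Dowek}. The text of \cite{Dowek} compares sets differently:
$S\sqsubseteq S'$ when each element of $S$ is below some element of
$S'$. One may use this comparison for $\tex$ and its dual for $\tfa$
(each element of $S'$ is above some element of $S$). Our algebra is
monotone in that sense too, and the proof is unchanged.

The printed comparison cannot be meant for both quantifiers. It would
exclude $\{0,1\}$, which \cite{Dowek} lists as ordered, and the
theorem would be false. To see this, let $U$ be
$\forall x\,\exists y\,F(x,y)$ and consider the rules
$$F(0,0)\lra\top \qquad F(x,1)\lra Q \qquad F(1,y)\lra Q \qquad
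Q\lra(U\Rightarrow\bot),$$
which are confluent, as each atomic formula has at most one one-step
reduct. Under that reading, the value of a quantifier on a set with a
greatest element depends only on this element. Take the domain
$\{0,1\}$, and interpret $F(0,0)$ by $\ttop$, and $Q$ and the other
values of $F$ by $q=\tfa\{\tex\{\ttop\}\}\timp\tbot$. Then $U$ denotes
$\tfa\{\tex\{\ttop,q\},\tex\{q\}\}=\tfa\{\tex\{\ttop\}\}$, so we have
a model in every such algebra. Yet
$\omega=\lambda\alpha\,(\delta_\exists((\alpha~1),y\beta\,\beta)~\alpha)$
proves $U\Rightarrow\bot$, the proof-term
$w=\lambda x\,\langle 1,\omega\rangle$ proves $U$, and $(\omega~w)$
reduces to itself in three steps.

\section{Conclusion}

Super-consistency leaves the choice of the algebra free, and a
powerset is enough for strong normalization. For each set $a$ of
introductions, the realizers of $a$ do form a reducibility candidate,
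but the proof never needs to know it. What it uses about reduction is
that a redex is a frame around an introduction, and that reducing the
components of a redex reduces its contractum. These two facts give
Proposition \ref{prop:elim}. What remains for each connective is the
check, in one line, that its elimination rules match its introduction
rules.

\begin{thebibliography}{99}

\bibitem{BaeldeNadathur}
D.~Baelde and G.~Nadathur. Combining deduction modulo and logics of
fixed-point definitions. In {\em Logic in Computer Science}, 2012.
arXiv:1204.6236.

\bibitem{CousineauHermant}
D.~Cousineau and O.~Hermant. A semantic proof that reducibility
candidates entail cut elimination. In {\em Rewriting Techniques and
Applications}, LIPIcs 15, pages 133--148, 2012.

\bibitem{Dowek}
G.~Dowek. Truth values algebras and proof normalization. In {\em Types
for Proofs and Programs 2006}, Springer, 2007. Long version:
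arXiv:2305.07311.

\bibitem{DowekLambdaPi}
G.~Dowek. Models and termination of proof reduction in the
$\lambda\Pi$-calculus modulo theory. In {\em ICALP}, LIPIcs 80,
article 109, 2017.

\bibitem{DowekHermant}
G.~Dowek and O.~Hermant. A simple proof that super-consistency implies
cut elimination. {\em Notre Dame Journal of Formal Logic}, 53(4),
2012. arXiv:2304.10975.

\bibitem{DowekMiquel}
G.~Dowek and A.~Miquel. Relative normalization. arXiv:2310.20248.

\bibitem{DowekWerner}
G.~Dowek and B.~Werner. Proof normalization modulo. {\em The Journal
of Symbolic Logic}, 68(4):1289--1316, 2003.

\bibitem{Girard}
J.-Y.~Girard. Une extension de l'interpr\'etation de G\"odel \`a
l'analyse, et son application \`a l'\'elimination des coupures dans
l'analyse et la th\'eorie des types. In {\em Second Scandinavian Logic
Symposium}, pages 63--92. North-Holland, 1971.

\bibitem{Krivine}
J.-L.~Krivine. Realizability in classical logic. {\em Panoramas et
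Synth\`eses}, 27:197--229, 2009.

\bibitem{Prawitz}
D.~Prawitz. Ideas and results in proof theory. In {\em Second
Scandinavian Logic Symposium}, pages 235--307. North-Holland, 1971.

\bibitem{Riba07}
C.~Riba. On the stability by union of reducibility candidates. In {\em
Foundations of Software Science and Computational Structures},
Springer, 2007.

\bibitem{Riba09}
C.~Riba. On the values of reducibility candidates. In {\em Typed
Lambda Calculi and Applications}, Springer, 2009.

\bibitem{Tait}
W.~W.~Tait. Intensional interpretations of functionals of finite type
I. {\em The Journal of Symbolic Logic}, 32:198--212, 1967.

\end{thebibliography}
\end{document}
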